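\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\pairing}[2]{\langle #1, #2 \rangle}
\newcommand{\PI}{\ensuremath{\mathsf{(PI)}}}
\newcommand{\UE}{\ensuremath{\mathsf{(UE)}}}
\DeclareMathOperator{\Met}{Met}
\DeclareMathOperator{\SMet}{SMet}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Projectively measured foliations]{A short proof of Yamashita's theorem
on projectively measured foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a foliation with a projectively invariant transverse density whose
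density preserving holonomies act ergodically. Yamashita proved that each value
of the dual transverse fundamental cocycle on $K$-theory is the total mass of an
invariant normal functional on the flow of weights. We deduce this from a
dichotomy. If the density is invariant, a reflection forces the pairing to
vanish. If it is not, the functional is an average over one period. We also
construct the pairing directly, without Oka's principle or $n$-traces.
\end{abstract}

\maketitle

\section{Introduction}

The type of the von Neumann algebra $W(M;F)$ of a foliation, defined by
A.~Connes~\cite{Con78}, is constrained by characteristic classes. By the work of
S.~Hurder and A.~Katok~\cite{HK84}, a nonzero Godbillon--Vey class forces a
summand of type III. In codimension one, Connes~\cite{Con86} sharpened this by
producing a finite invariant measure on the flow of weights out of a cyclic
cocycle.

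M.~Yamashita~\cite[Theorem~2]{Yam13} obtained a counterpart for foliations with
a projectively invariant transverse density, where the Godbillon--Vey class may
vanish. His proof, the only one we know of, follows Connes's. The transverse
fundamental cocycle $\phi$ is first extended to an algebra with the right
$K$-theory, by means of J.-B.~Bost's Oka principle~\cite{Bos90} and the theory
of $n$-traces. The dual cocycle $\hat\phi$ is then shown to be anabelian, that
is, to remain a cyclic cocycle $\hat\phi_g$ when weighted by a central element
$g$. The required functional is $g\mapsto\pairing{\hat\phi_g}{x}$, whose
normality and invariance have to be checked.

In this paper we prove the same theorem (Theorem~\ref{thm:main}) without
weighting the cocycle. If some holonomy rescales the density, the flow of
weights has an invariant normal state for an elementary reason, and a multiple
of it has the required mass. If none does, a reflection preserves $\hat\phi$ and
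acts by $-1$ on $K$-theory, so the required mass is zero. The first case is a
classical kind of computation of the associated flow~\cite{Kri76,CT77}, close to
the computation of the $S$-invariant in~\cite[Section~2.2]{Yam13}. Our
observation is that, together with the reflection, it gives the whole theorem.

So as to rely on no result of~\cite{Yam13}, we also construct the pairing. Here
the geometric idea, that holonomy acts on the bundle of transverse metrics by
block triangular matrices with orthogonal diagonal blocks, is
Connes's~\cite{Con86}. Working on the bundle of all metrics makes Oka's
principle unnecessary, and adding an $L^2$-term to the norm makes $n$-traces
unnecessary. What remains is the Karoubi--Swan density theorem, in the form
given by B.~Nica~\cite{Nic08}.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:ext} constructs
the pairing. The theorem is proved in Section~\ref{sec:flow}, to which a reader
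who takes the pairing as given can go directly.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Foliation algebras}

Let $F$ be a smooth oriented foliation of codimension $q\ge1$ on an oriented
manifold $M$, let $T$ be a transversal, and let $G=G_T$ be the holonomy groupoid
restricted to $T$. This is a second countable \'etale groupoid, with range and
source maps $r,s$. A \emph{bisection} is an open subset on which $r$ and $s$ are
injective. The convolution algebra $C_c^\infty(G)$ is spanned by the compactly
supported smooth functions on bisections. It acts by left convolution on
$\int_T^\oplus\ell^2(s^{-1}z)\,dz$, with norm closure $C^*_r(G)$ and weak
closure $W=W(M;F)$. The same notation is used for other \'etale groupoids.
Restriction to the units gives a faithful normal conditional expectation
$E_0\colon W\to L^\infty(T)$.

\subsection{Projectively invariant densities}

Let $\omega$ be a smooth positive density on $T$. Define the homomorphism
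$c\colon G\to\R$ by
\[
\omega_{s\gamma}=e^{c(\gamma)}\gamma^*\omega_{r\gamma}.
\]
The weight $\int_TE_0(\cdot)\,\omega$ has modular group $\sigma_u(f)=e^{iuc}f$.
We write $\theta$ for the dual action on $\R\ltimes_\sigma W$ and $Z$ for the
center of this algebra, so that $(Z,\theta)$ is the flow of weights. The
hypotheses of~\cite{Yam13} are the following.
\begin{description}
\item[\PI] The function $c$ is locally constant.
\item[\UE] The subgroupoid $c^{-1}(0)$ acts ergodically on $T$ for the Lebesgue
measure class.
\end{description}
We assume \PI{} throughout.

\subsection{Transverse metrics and the fundamental cocycle}

Let $Y$ be the bundle of Euclidean metrics on the tangent spaces of $T$. It has
a $G$-invariant orientation, and its dimension is $n+1$, where
$n=q(q+1)/2+q-1\ge1$ is the number called $q'$ in~\cite{Yam13}. Define
$t\colon Y\to\R$ by requiring that the metric $y$ have volume density
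$e^{t(y)}\omega$, and put $X=t^{-1}(0)$. Rescaling metrics identifies $X$ with
the $G$-space $Y/\R_{>0}$, and $Y$ with $X\times\R$. Then
\[
\gamma(\bar y,t)=(\gamma\bar y,\,t+c(\gamma)),
\]
so the form $dt$ is $G$-invariant by \PI. We put
\begin{gather*}
\SMet G=G\ltimes X,\qquad \Met G=G\ltimes Y,\\
A=C^*_r(\SMet G),\qquad B=C^*_r(\Met G),\qquad \cC=C_c^\infty(\Met G).
\end{gather*}

Let $\Lambda$ be the complexified exterior algebra of the cotangent bundle of
$Y$. Let $\Omega$ be the span of the compactly supported smooth forms on
bisections of $\Met G$, viewed as sections of $r^*\Lambda$ modulo null sets. It
is a differential graded algebra with the product
\[
(\alpha\alpha')(\gamma)=\sum_{\gamma_1\gamma_2=\gamma}
\alpha(\gamma_1)\wedge\gamma_1\alpha'(\gamma_2).
\]
The differential is computed on each bisection. It is well defined even if $G$
is not Hausdorff, because the derivative of a smooth function vanishes almost
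everywhere on its zero set.

With the analogous forms over $X$, the transverse fundamental cocycle on
$C_c^\infty(\SMet G)$ is
$\phi(f^0,\dots,f^n)=\int_X(f^0df^1\cdots df^n)|_X$.
As in~\cite{Yam13}, it is part of the setting that $\phi$ is a cyclic cocycle.
For Hausdorff $G$ this follows from Stokes' theorem, and no separation property
is needed for anything else below. The formula $\sigma_u(f)=e^{iuc}f$ also
defines an action on $A$, and the dual cyclic cocycle on the smooth crossed
product is
\begin{equation}\label{eq:dual}
\hat\phi(f^0,\dots,f^n)=\int_{u_0+\dots+u_n=0}
\phi\bigl(f^0_{u_0},\sigma_{u_0}f^1_{u_1},\dots,
\sigma_{u_0+\dots+u_{n-1}}f^n_{u_n}\bigr).
\end{equation}
The Fourier transform $f\mapsto\int f_ue^{iut}\,du$ identifies
$\R\ltimes_\sigma A$ with $B$. It turns evaluation at $u=0$ into integration
against $dt/2\pi$, so on $\cC$ we have
\begin{equation}\label{eq:fourier}
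\hat\phi(f^0,\dots,f^n)=\frac1{2\pi}\int_Ydt\wedge(f^0df^1\cdots df^n)|_Y .
\end{equation}

\section{Extension of the dual cocycle}
\label{sec:ext}

For a submultiplicative norm $p$ on $\cC$, let $\cC_p$ denote the completion.
All norms, including the norm $\norm{\cdot}$ of $B$, are extended to square
matrices by summing over the entries. We say that $p$ \emph{controls} $\hat\phi$
if $p\ge\norm{\cdot}$ and $\hat\phi$ is $p$-continuous. In that case $\hat\phi$
is a continuous cyclic cocycle on the Banach algebra $\cC_p$, and it pairs with
$K_n(\cC_p)$ in the usual way~\cite{Con85}.

We use the following density theorem~\cite[Theorem~1.2]{Nic08}. Let
$\mathfrak A\to\mathfrak B$ be a continuous unital homomorphism of Banach
algebras with dense range. Suppose that $\mathfrak A$ has a dense unital
subalgebra such that every square matrix over it which is invertible over
$\mathfrak B$ is invertible over $\mathfrak A$. Then
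$K_*(\mathfrak A)\to K_*(\mathfrak B)$ is an isomorphism. The next lemma is its
nonunital form, as in~\cite[Section~3]{Nic08}.

\begin{lem}\label{lem:density}
Let $p\ge p'$ be submultiplicative norms on $\cC$ such that
$\lim_jp(f^j)^{1/j}\le p'(f)$ for every square matrix $f$ over $\cC$. Then
$K_*(\cC_p)\to K_*(\cC_{p'})$ is an isomorphism.
\end{lem}

\begin{proof}
Adjoin units, and let $f\in M_k(\cC^+)$ be invertible over $\cC_{p'}^+$. Choose
$g\in M_k(\cC^+)$ close to $f^{-1}$ and with the same scalar part. Then $1-fg$
and $1-gf$ lie in $M_k(\cC)$ and have $p'$-norm less than $1$. Their Neumann
series converge for $p$, so $f$ is invertible over $\cC_p^+$.
\end{proof}

\begin{lem}\label{lem:norm}
There is a norm $p$ controlling $\hat\phi$ such that
$\lim_jp(f^j)^{1/j}\le\norm f$ for every square matrix $f$ over $\cC$.
\end{lem}

\begin{proof}
The vertical bundle $V$ of $Y\to T$ has the invariant metric
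$|v|^2=\tr((y^{-1}v)^2)$, and $\mathrm TY/V$ has the invariant metric given at
$y$ by $y$ itself. Since $dt(v)=\frac12\tr(y^{-1}v)$ is a nonzero functional on
$V$, we can choose a complement of $V$ inside $\ker dt$. Declaring it orthogonal
to $V$ gives a Riemannian metric on $Y$ with $|dt|=\sqrt q/2$. Its volume is
$G$-invariant, because $G$ acts isometrically on $V$ and on $\mathrm TY/V$.

Let $\cH$ be the Hilbert space of sections of $r^*\Lambda$ over $\Met G$ with
\[
\norm\xi_2^2=\int_Y\sum_{s\gamma=y}|\xi(\gamma)|^2\,d\mathrm{vol}(y).
\]
Left multiplication $L(\alpha)$ by $\alpha\in\Omega$ is bounded on $\cH$, being
a finite sum of partial translations with bounded coefficients. Put
\[
N(\alpha)=\norm{L(\alpha)}+\norm\alpha_2,\qquad p(f)=\norm f+N(f)+N(df).
\]
Then
\begin{equation}\label{eq:ideal}
N(\alpha\alpha')\le\norm{L(\alpha)}\,N(\alpha'),
\end{equation}
so $p$ is submultiplicative by the Leibniz rule.

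For $\alpha=df^1\cdots df^n$, the invariance of $dt$ shows that the integrand
of~\eqref{eq:fourier} at $y$ is
$\sum_{s\gamma=y}f^0(\gamma^{-1})\,\gamma^{-1}(dt\wedge\alpha(\gamma))$.
The invariance of the volume, the Cauchy--Schwarz inequality
and~\eqref{eq:ideal} give
\[
2\pi\,|\hat\phi(f^0,\dots,f^n)|\le|dt|\,\norm{f^0}_2\norm\alpha_2
\le|dt|\,p(f^0)\cdots p(f^n).
\]
Thus $p$ controls $\hat\phi$.

It remains to estimate powers. Filter $\Lambda$ by the powers of the ideal
generated by the covectors vanishing on $V$. This filtration is finite and
invariant, and $G$ acts unitarily on its successive quotients
$\wedge^i(\mathrm TY/V)^*\otimes\wedge^*V^*\otimes\C$. For $f\in M_k(\cC)$, the
operator $L(f)$ is block triangular for the induced filtration of $\cH^k$. The
unitary substitution $\xi(\gamma)\mapsto\gamma^{-1}\xi(\gamma)$ turns each
diagonal block into a multiple of the regular representation of $f$, which has
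norm at most $\norm f$. Hence $L(f)$ has spectral radius at most $\norm f$, and
$\norm{L(f^j)}=O(R^j)$ for every $R>\norm f$.

Now $f^j$ and the $j$ terms of $d(f^j)=\sum_{i=0}^{j-1}f^i\,df\,f^{j-1-i}$ are
products of $j$ factors, at most one of which is $df$.
Applying~\eqref{eq:ideal} with $\alpha'$ the last factor shows that each has
$N$-norm $O(R^j)$, uniformly in $i$. Therefore $p(f^j)=O(jR^j)$.
\end{proof}

\begin{prop}\label{prop:pairing}
There is a unique additive map $\pairing{\hat\phi}{\cdot}\colon K_n(B)\to\C$
whose pullback to $K_n(\cC_{p'})$ is the usual pairing for every norm $p'$
controlling $\hat\phi$. It is invariant under every $*$-automorphism of $B$
which maps $\cC$ onto itself and preserves $\hat\phi$.
\end{prop}

\begin{proof}
Take $p$ from Lemma~\ref{lem:norm}. By Lemma~\ref{lem:density} we have
$K_n(\cC_p)\cong K_n(B)$, which defines the map and shows that it is unique. For
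any $p'$ controlling $\hat\phi$, the same lemma gives
$K_n(\cC_{p+p'})\cong K_n(\cC_{p'})$. The pairings on $K_n(\cC_p)$ and
$K_n(\cC_{p'})$ have the same pullback to $K_n(\cC_{p+p'})$, so the map has the
required property. The invariance follows from uniqueness, since such an
automorphism permutes the controlling norms.
\end{proof}

\begin{rmk}\label{rmk:original}
In~\cite{Yam13}, $\phi$ is extended to a $\sigma$-invariant Fr\'echet algebra
$\mathcal A^\infty\subset A$, and $\hat\phi$ is evaluated by~\eqref{eq:dual} on
the Schwartz crossed product $\R\ltimes_\sigma\mathcal A^\infty$. The next
section is valid for that definition of the pairing as well as for
Proposition~\ref{prop:pairing}. The definition enters only in
Lemma~\ref{lem:vanish}, where we treat both.
\end{rmk}

\section{Invariant functionals on the flow of weights}
\label{sec:flow}

\begin{lem}\label{lem:vanish}
If $c$ is identically zero, then $\pairing{\hat\phi}{x}=0$ for all
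$x\in K_n(B)$.
\end{lem}

\begin{proof}
In this case $\Met G=\SMet G\times\R$ and $B=C_0(\R;A)$,
and~\eqref{eq:fourier} reads
\[
\hat\phi(f^0,\dots,f^n)=\frac1{2\pi}\int_\R\phi(f^0(t),\dots,f^n(t))\,dt.
\]
The automorphism $(\beta f)(t)=f(-t)$ of $B$ preserves $\cC$ and $\hat\phi$, so
it preserves the pairing of Proposition~\ref{prop:pairing}. Before the Fourier
transform it is $f_u\mapsto f_{-u}$. As $\sigma$ is trivial, this is an
automorphism of $\R\ltimes_\sigma\mathcal A^\infty$ preserving~\eqref{eq:dual},
so $\beta$ also preserves the pairing of Remark~\ref{rmk:original}.

Reversing the coordinate of a suspension acts by $-1$ on $K$-theory, since the
reverse of a loop is its homotopy inverse. Hence
$\pairing{\hat\phi}{x}=\pairing{\hat\phi}{\beta_*x}=-\pairing{\hat\phi}{x}$.
\end{proof}

\begin{lem}\label{lem:state}
Suppose that \PI{} and \UE{} hold and that $c$ is not identically zero. Then $Z$
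has a faithful $\theta$-invariant normal state $m$.
\end{lem}

\begin{proof}
Let $\lambda_u\in\R\ltimes_\sigma W$ be the unitaries implementing $\sigma$.
Together with $L^\infty(T)$, which $\sigma$ fixes, they generate a copy of
$L^\infty(T\times\R)$ in which $\lambda_u=e^{iut}$ and $\theta$ translates $t$.
Since $E_0$ commutes with $\sigma$, it extends to a faithful normal
$\theta$-equivariant conditional expectation
\[
E\colon\R\ltimes_\sigma W\to L^\infty(T\times\R),\qquad
E(f\lambda_u)=E_0(f)\lambda_u .
\]

Let $U$ be a bisection of $G$ on which $c$ has a constant value $a$, and let
$g\colon s(U)\to r(U)$ be its holonomy map. The indicator function of $U$ is a
partial isometry $v\in W$ with $v^*v=1_{s(U)}$ and
$\lambda_uv=e^{iua}v\lambda_u$. Thus
$(v^*hv)(z,t)=h(gz,t+a)$ on $s(U)\times\R$ for $h\in L^\infty(T\times\R)$.
Moreover $E(v^*bv)=v^*E(b)v$ for all $b$, as one checks on the elements
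$f\lambda_u$. If $b\in Z$, then $v^*bv=v^*vb$, so $h=E(b)$ satisfies
\begin{equation}\label{eq:inv}
h(gz,t+a)=h(z,t)\qquad\text{for almost all }(z,t)\in s(U)\times\R .
\end{equation}

By \PI, countably many such bisections with $a=0$ cover $c^{-1}(0)$.
By~\eqref{eq:inv} and Fubini's theorem, $h(\cdot,t)$ is invariant under
$c^{-1}(0)$ for almost every $t$. Hence $h$ depends only on $t$, by \UE. Next,
$c$ takes some value $a>0$, because $c(\gamma^{-1})=-c(\gamma)$, and by \PI{} it
equals $a$ on a nonempty bisection $U$. As $s(U)$ has positive
measure, \eqref{eq:inv} shows that $h$ has period $a$. Therefore
\[
m(b)=\frac1a\int_0^aE(b)(t)\,dt\qquad(b\in Z)
\]
is a faithful normal state. It is $\theta$-invariant because translation does
not change the mean of a periodic function.
\end{proof}

\begin{thm}[{\cite[Theorem~2]{Yam13}}]\label{thm:main}
Assume \PI{} and \UE. For every $x\in K_n(C^*_r(\Met G_T))$, the center of
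$\R\ltimes_\sigma W(M;F)$ carries a $\theta$-invariant normal functional $\nu_x$
with $\nu_x(1)=\pairing{\hat\phi}{x}$.
\end{thm}

\begin{proof}
If $c$ is identically zero, take $\nu_x=0$ and use Lemma~\ref{lem:vanish}.
Otherwise take $\nu_x=\pairing{\hat\phi}{x}\,m$, with $m$ from
Lemma~\ref{lem:state}.
\end{proof}

In~\cite{Yam13} the criterion for type III is also phrased in terms of the
contraction $i_D\phi$ of $\phi$ with the generator $D$ of $\sigma$. We obtain
both forms at once.

\begin{cor}
Assume \PI{} and \UE. If $\hat\phi$ or $i_D\phi$ pairs nontrivially with
$K$-theory, then $W(M;F)$ is of type \textup{III}.
\end{cor}

\begin{proof}
If $c$ were identically zero, both pairings would vanish, by
Lemma~\ref{lem:vanish} and because $D=0$. So Lemma~\ref{lem:state} applies. Let
$e$ be a central projection of $W$ with $We$ semifinite. Then
$Ze\cong Z(We)\mathbin{\bar\otimes}L^\infty(\R)$, with $\theta$ acting by
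translation~\cite{CT77}. Hence $e$ is the sum of infinitely many orthogonal
translates of one projection. This forces $m(e)=0$, and so $e=0$.
\end{proof}

\begin{rmk}
We have not used the identification $Z(W)=L^\infty(T)^G$, which is adopted
in~\cite[Section~2.1]{Yam13} and is standard when almost every leaf has trivial
holonomy. With it, \UE{} makes $W$ a factor, so that $\theta$ is ergodic on $Z$.
A $\theta$-invariant normal functional of total mass zero then vanishes, since
the phase in its polar decomposition is invariant and hence scalar. Thus $\nu_x$
is determined by $\nu_x(1)$. In particular, when $c$ is not identically zero,
Yamashita's functional $g\mapsto\pairing{\hat\phi_g}{x}$ is its total mass times
the average over one period.
\end{rmk}

\end{document}
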